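\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BS}{\mathbb{S}^2}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}
\title[The Ericksen-Leslie system in critical spaces]{Sharp well-posedness and blow-up for the Ericksen-Leslie system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
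We prove that the three dimensional Ericksen-Leslie system, with the full Leslie stress and arbitrary Frank constants, is globally well-posed for data that are small in $\BMO^{-1}\times\BMO$, and locally well-posed for data that are small at small scales. Neither Parodi's relation nor dissipation of the energy is assumed. Our condition on the coefficients is explicit, and it is necessary and sufficient for the global result. We also give two blow-up criteria. Finally, for all Frank constants and all dissipative Leslie coefficients, we find smooth solutions of arbitrarily small energy that blow up in finite time.
\end{abstract}
\maketitle

\section{Introduction}

In the continuum theory of Ericksen \cite{Er} and Leslie \cite{Les}, a nematic liquid crystal in $\R^3$ has a velocity $v(t,x)\in\R^3$ and a director $n(t,x)\in\BS$, which solve
\begin{equation}\label{EL}
\left\{\begin{aligned}
&v_t+v\cdot\na v+\na p=\na\cdot(\sigma^L+\sigma^E),\qquad \na\cdot v=0,\\
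&n\times(h-\gamma_1N-\gamma_2Dn)=0.
\end{aligned}\right.
\end{equation}
Here $D$ and $\Omega$ are the symmetric and antisymmetric parts of $(\na v)_{ij}=\pa_iv_j$, $N=n_t+v\cdot\na n+\Omega n$, and $(\na\cdot\sigma)_j=\pa_i\sigma_{ij}$. The Leslie stress is
\begin{align*}
\sigma^L={}&\al_1(n\cdot Dn)\,n\otimes n+\al_2\,n\otimes N+\al_3\,N\otimes n\\
&+\al_4D+\al_5\,n\otimes Dn+\al_6\,Dn\otimes n,
\end{align*}
and $\gamma_1=\al_3-\al_2$, $\gamma_2=\al_6-\al_5$. The density is normalized to $1$, and the Newtonian viscosity is included in $\al_4$. Up to a null Lagrangian, the Oseen-Frank energy with Frank constants $k_1,k_2,k_3$ and $k_0=\min k_i$ is
\begin{align*}
W(n,\na n)={}&\tfrac{k_0}2|\na n|^2+\tfrac{k_1-k_0}2(\na\cdot n)^2\\
&+\tfrac{k_2-k_0}2\big(n\cdot(\na\times n)\big)^2+\tfrac{k_3-k_0}2|n\times(\na\times n)|^2.
\end{align*}
Thus $W(n,P)$ is even in $n$, quadratic in $P$, and $W\ge\frac{k_0}2|P|^2$. The molecular field and the Ericksen stress are
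\[
h=\pa_iW_{P_i}-W_n,\qquad \sigma^E_{ij}=-W_{P_i}\cdot\pa_jn .
\]
Throughout the paper $k_1,k_2,k_3,\gamma_1>0$. We write $U=(v,\na n)$ and $U_0=(v_0,\na n_0)$, and initial data always satisfy $\na\cdot v_0=0$ and $|n_0|=1$.

Set $\beta_1=\al_1+\gamma_2^2/\gamma_1$, $\beta_2=\al_4$ and $\beta_3=\al_5+\al_6-\gamma_2^2/\gamma_1$. Wang, Zhang and Zhang \cite{WZZ} considered $k_1=k_2=k_3$ under Parodi's relation and a dissipation condition. In our normalization these read
\begin{equation}\label{D}
\al_2+\al_3=\gamma_2,\quad \beta_2>0,\quad 2\beta_2+\beta_3>0,\quad \tfrac32\beta_2+\beta_3+\beta_1>0 ,
\end{equation}
the inequalities being strict because of the Newtonian viscosity. For $U_0\in H^{2s}$, $s\ge2$, they proved local well-posedness, the blow-up criterion $\int_0^{T^*}(\|\na\times v\|_{L^\infty}+\|\na n\|_{L^\infty}^2)\ud t=\infty$, and global existence for small data. M. Wang and W. Wang \cite{WW} extended the local theory to unequal Frank constants, and Feng, Hong and Mei \cite{FHM} lowered the regularity to $U_0\in H^1$. De Anna and Liu \cite{DL} treated small data in Besov spaces for a non-isothermal model. In bounded domains, Hieber and Pr\"uss \cite{HP} and Hieber, Li and Wilke \cite{HLW} obtained strong solutions without Parodi's relation, under sign conditions that come from thermodynamics.

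Rougher data have been reached for reduced models. When the Leslie stress is dropped and $k_1=k_2=k_3$, the system is semilinear, and C. Wang \cite{Wang} extended to it the theorem of Koch and Tataru \cite{KT}, with small data in $\BMO^{-1}\times\BMO$. For unequal constants, still without the Leslie stress, Hong and Mei \cite{HM} treated $U_0$ in uniformly local $L^3$, and Hong, Li and Xin \cite{HLX} proved several blow-up criteria. For equal constants, finite time singularities caused by the topology of $n_0$ were found by Huang, Lin, Liu and Wang \cite{HLLW} and, with the Leslie stress, by Huang and Wang \cite{HW}. This mechanism goes back to the harmonic map flow \cite{CD}.

In this paper we prove the Koch-Tataru theorem for the full system, in the exact range of coefficients in which it holds. The system is quasilinear and nonlocal, and a director that is small in $\BMO$ need not be close to any constant. For instance, $n_0=(\cos(\ve\log|x|),\sin(\ve\log|x|),0)$ is admissible. So one cannot perturb off a single operator with constant coefficients. We use instead that $e^{t\Delta}n_0$ varies slowly on the parabolic scale, and we freeze the coefficients at each point where the solution is evaluated. A related use of this classical device for nonlocal equations is made in \cite{CHN}.

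For $0<T\le\infty$ let
\[
\|U\|_{E_T}=\sup_{0<t<T}t^{\frac12}\|U(t)\|_{L^\infty}+\sup_{x,\ 0<R^2<T}\Big(R^{-3}\int_0^{R^2}\!\!\int_{B_R(x)}|U|^2\Big)^{\frac12},
\]
and $\|U_0\|_{\BMO^{-1}_T}=\|e^{t\Delta}U_0\|_{E_T}$. For $T=\infty$ this is equivalent to $\|v_0\|_{\BMO^{-1}}+\|n_0\|_{\BMO}$. The precise notion of solution is given in Section 3. Our main results are the following.

\begin{Theorem}\label{thm:local}
Assume the parabolicity condition \eqref{P}. There exist $\ve_0,\delta_0,C>0$, depending only on the coefficients, such that if $0<T\le\infty$ and $\|U_0\|_{\BMO^{-1}_T}\le\ve_0$, then \eqref{EL} has a solution which is smooth on $(0,T)\times\R^3$ and satisfies
\begin{equation}\label{bounds}
\|U\|_{E_T}\le C\|U_0\|_{\BMO_T^{-1}}\le\delta_0,\qquad \|\na^mU(t)\|_{L^\infty}\le C^{m+1}m!\,t^{-\frac{m+1}2}
\end{equation}
for all $m\ge0$. It is the only solution with $\|U\|_{E_{T'}}\le\delta_0$ for some $T'>0$. The map $(v_0,n_0)\mapsto(U,n)$ is Lipschitz from $\BMO_T^{-1}\times L^\infty$ to $E_T\times L^\infty$. If the maximal existence time $T^*$ is finite, then for every $t\in(0,T^*)$,
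\begin{gather}
\|U(t)\|_{\BMO^{-1}_{T^*-t}}>\ve_0,\label{crit1}\\
\int_t^{T^*}\big(\|v\|_{B^1_{\infty,\infty}}+\|\na n\|_{L^\infty}^2\big)\ud s=\infty.\label{crit2}
\end{gather}
\end{Theorem}

Since
\begin{equation}\label{emb}
\|U_0\|_{\BMO^{-1}_T}\le CT^{\frac12-\frac3{2q}}\|U_0\|_{L^q},\qquad 3\le q\le\infty,
\end{equation}
the theorem applies to all data in $L^q$ with $3<q\le\infty$, and by density to all data in $L^3$. Likewise \eqref{crit1} gives $\|U(t)\|_{L^q}\ge c(T^*-t)^{\frac3{2q}-\frac12}$, and hence the Serrin criteria. For solutions of bounded energy, \eqref{crit2} implies the criterion of \cite{WZZ,WW}, with $\|\na\times v\|_{L^\infty}$ weakened to $\|\na\times v\|_{\dot B^0_{\infty,\infty}}$. Condition \eqref{P} is strictly weaker than \eqref{D}, and it cannot be weakened further.

\begin{Theorem}\label{thm:global}
Condition \eqref{P} holds if and only if there exist $\ve,C>0$ such that all data with $\|v_0\|_{\BMO^{-1}}+\|n_0\|_{\BMO}\le\ve$ generate a global solution of \eqref{EL} with
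\[
\|U\|_{E_\infty}\le C\big(\|v_0\|_{\BMO^{-1}}+\|n_0\|_{\BMO}\big).
\]
\end{Theorem}

The class of data is sharp as well. Every two dimensional Navier-Stokes flow of viscosity $\al_4/2$ solves \eqref{EL} with $n\equiv e_3$. By the periodic examples of \cite{MNY,CLY}, which follow \cite{CP}, uniqueness therefore fails for some large data in $\BMO^{-1}$, and for some arbitrarily small data in $\dot B^{-1}_{\infty,q}$, $q>2$.

Our last result shows that smallness is also needed for global regularity, even for smooth data of finite energy $\CE=\int\frac12|v|^2+W\ud x$. We call a vector field $f$ \emph{equivariant} if $f(Rx)=Rf(x)$ for all rotations $R$ about the $x_3$-axis. If $\na n_0\in H^4$, then $n_0$ has a limit at infinity and defines a map $\mathbb S^3\to\BS$.

\begin{Theorem}\label{thm:blowup}
Assume \eqref{D} and let $U_0\in H^4(\R^3)$. Suppose that $v_0,n_0$ are equivariant, or that $k_1=k_2=k_3$. Then either $T^*=\infty$ or $T^*\le C\CE(0)^2$, where $C$ depends only on the coefficients. If $n_0$ is not homotopic to a constant, then $T^*\le C\CE(0)^2$. In particular, for all $k_1,k_2,k_3>0$ there are smooth data of arbitrarily small energy with $T^*<\infty$.
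\end{Theorem}

For unequal constants the monotonicity formula of harmonic maps is not available. We replace it by a bound for the energy carried by sets of small one dimensional content. We have not been able to remove the equivariance in that case.

Section 2 derives the condition on the coefficients. Section 3 reformulates the system and proves the linear estimates. Theorems \ref{thm:local}, \ref{thm:global} and \ref{thm:blowup} are proved in Sections 4, 5 and 6.

\section{The parabolicity condition}

For $\xi_1^2+\xi_3^2=1$ we define
\begin{align*}
&K_1=k_1\xi_1^2+k_3\xi_3^2,\qquad K_2=k_2\xi_1^2+k_3\xi_3^2,\\
&m_2=\tfrac12\big(\al_4+(\al_5-\al_2)\xi_3^2\big),\qquad m_1=m_2+\tfrac12(\al_3+\al_6)\xi_1^2+\al_1\xi_1^2\xi_3^2,\\
&a_1=\al_3\xi_1^2-\al_2\xi_3^2,\qquad \tilde a_1=\tfrac12\big(\gamma_1-\gamma_2(\xi_3^2-\xi_1^2)\big),\\
&a_2=-\al_2\xi_3,\qquad \tilde a_2=\tfrac12(\gamma_1-\gamma_2)\xi_3.
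\end{align*}
The parabolicity condition is
\begin{equation}\label{P}
m_j>0\quad\text{and}\quad K_j+\gamma_1m_j>a_j\tilde a_j\qquad\text{for $j=1,2$ and all }\xi_1^2+\xi_3^2=1.
\end{equation}
It comes from the dispersion relation of a nematic, which is classical in physics \cite[Chapter 5]{dGP}.

\begin{Proposition}\label{prop:waves}
Condition \eqref{P} holds if and only if $\operatorname{Re}\lambda>0$ for every nonzero solution proportional to $e^{i\xi\cdot x-\lambda t}$, $\xi\ne0$, of the linearization of \eqref{EL} at $(v,n)=(0,e_3)$.
\end{Proposition}

\begin{proof}
By rotation and scaling we may take $\xi=(\xi_1,0,\xi_3)$ with $|\xi|=1$. Let $\ell=(\xi_3,0,-\xi_1)$. Omitting the factor $e^{i\xi\cdot x}$, write $v=u_1\ell+u_2e_2$ and $n=e_3+\phi_1e_1+\phi_2e_2$. To first order, $\sigma^E=0$, $h\cdot e_j=-K_j\phi_j$, $N=n_t+\Omega e_3$, and
\[
De_3=\tfrac i2\big((\xi_3^2-\xi_1^2)u_1,\ \xi_3u_2,\ -2\xi_1\xi_3u_1\big),\qquad \Omega e_3=-\tfrac i2(u_1,\ \xi_3u_2,\ 0).
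\]
We project the momentum equation on $\ell,e_2$ and the director equation on $e_1,e_2$. This gives two decoupled systems,
\[
\pa_tu_j+ia_j\pa_t\phi_j+m_ju_j=0,\qquad \gamma_1\pa_t\phi_j+K_j\phi_j-i\tilde a_ju_j=0 .
\]
Hence $\gamma_1\lambda^2-(K_j+\gamma_1m_j-a_j\tilde a_j)\lambda+m_jK_j=0$. Both roots of this real polynomial have positive real part if and only if their sum and their product are positive.
\end{proof}

\begin{Proposition}
Condition \eqref{D} implies \eqref{P}. The converse is false, even under Parodi's relation.
\end{Proposition}

\begin{proof}
If $\al_2+\al_3=\gamma_2$, then $\tilde a_j=a_j$ and
\[
m_1-\frac{a_1^2}{\gamma_1}=\frac{2\beta_2+\beta_3}4+\beta_1\xi_1^2\xi_3^2,\qquad m_2-\frac{a_2^2}{\gamma_1}=\frac{2\beta_2+\beta_3\xi_3^2}4 .
\]
Since $\xi_1^2\xi_3^2\le\frac14$, both are positive if $\beta_2$, $2\beta_2+\beta_3$ and $2\beta_2+\beta_3+\beta_1$ are positive, and then \eqref{P} holds. These three inequalities follow from \eqref{D}. They also hold for $(\al_1,\dots,\al_6)=(-\frac74,-1,1,1,0,0)$, for which \eqref{D} fails.
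\end{proof}

\section{A reformulation and the linear estimates}

As in \cite{WZZ}, we first give the system a meaning when $|n|\ne1$. Our extension is chosen so that $|n|^2$ solves a linear equation. For $n\ne0$ let
\[
\tilde N=\gamma_1^{-1}\big(I-|n|^{-2}n\otimes n\big)(h-\gamma_2Dn),
\]
and let $\tilde\sigma^L$ be $\sigma^L$ with $N$ replaced by $\tilde N$. With $\BP$ the Leray projection, consider
\begin{equation}\label{ext}
\left\{\begin{aligned}
&v_t=\BP\na\cdot(\tilde\sigma^L+\sigma^E-v\otimes v),\\
&n_t=-v\cdot\na n-\Omega n+\tilde N+\frac{n}{2|n|^2}\Delta|n|^2 .
\end{aligned}\right.
\end{equation}
This is \eqref{EL} when $|n|=1$. Each term of the stress and of the second right-hand side is linear in $\na U$ or quadratic in $U$, with coefficients depending on $n$. Writing $A(n)\pa_lU=\pa_l(A(n)U)-\pa_l[A(n)]U$, we bring \eqref{ext} to the form
\begin{equation}\label{ext2}
v_t-\Delta v=\BP\na\cdot f^{(1)},\quad n_t-\Delta n=f^{(2)},\quad f=\pa_l\big(A_l(n)U\big)+Q(n)(U,U).
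\end{equation}
Here $f=(f^{(1)},f^{(2)})\in\R^{3\times3}\times\R^3$. The matrices $A=(A_1,A_2,A_3)$ and the bilinear map $Q$ are polynomials in $n$ and $(n\cdot n)^{-1}$. Thus
\begin{equation}\label{Ueq}
U_t-\Delta U=\CB f,\qquad \CB f=(\BP\na\cdot f^{(1)},\na f^{(2)}).
\end{equation}

Let $\Delta_j$, $j\in\mathbb Z$, be the homogeneous Littlewood-Paley operators. On bounded functions and their derivatives, $\BP\na\cdot$ is defined by the series $\sum_j\Delta_j\BP\na\cdot$. This is the usual normalization of the pressure. A \emph{solution} of \eqref{EL} on $(0,T)$ is a pair with $|n|=1$, $\na\cdot v=0$ and $\|U\|_{E_{T'}}<\infty$ for all $T'<T$, which satisfies \eqref{ext2} in distributions and tends to $(v_0,n_0)$ in $\CS'(\R^3)$ as $t\to0$. Put $\CS g(t)=\int_0^te^{(t-s)\Delta}g(s)\ud s$. Since $U$ is uniformly locally square integrable up to $t=0$, the equations and the initial condition are equivalent to
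\begin{equation}\label{mild}
U=e^{t\Delta}U_0+\CS\CB f,\qquad n=e^{t\Delta}n_0+\CS f^{(2)} .
\end{equation}

For a constant vector $b$ and $\theta\in[0,1]$, consider the Fourier multiplier
\[
M_{\theta,b}=-\Delta-\theta\CB A_l(b)\pa_l .
\]
Its symbol is homogeneous of degree two and smooth for $\xi\ne0$. In the rest of this section and in Section 4 we assume \eqref{P}.

\begin{Lemma}\label{lem:kernel}
There is a closed spherical shell $\Sigma$, with $\BS$ in its interior, such that the following holds uniformly for $b\in\Sigma$ and $\theta\in[0,1]$. Let $L$ be a fixed multiplier, homogeneous of degree $m\in\{0,1,2\}$ and smooth for $\xi\neq0$. Then the kernel of $e^{-tM_{\theta,b}}L\Delta_j$ has mean zero and is bounded by
\begin{equation}\label{kernel}
C2^{(3+m)j}e^{-c4^jt}(1+2^j|x|)^{-7}.
\end{equation}
For $m=2$, the sum of \eqref{kernel} over $j$ is at most $C(\sqrt t+|x|)^{-5}$. The symbol of $e^{-tM_{\theta,b}}L$ and its first two derivatives in $b$ are bounded by $C|\xi|^me^{-ct|\xi|^2}$.
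\end{Lemma}

\begin{proof}
Let $|b|=|\xi|=1$. The range of $\CB(\xi)$ is $V=\{(u,i\xi\otimes d):u\cdot\xi=0\}$. So $M_{1,b}(\xi)$ preserves $V$ and induces the identity on $\mathbb C^{12}/V$. On $V$ it is the symbol of the linearization of \eqref{ext} at $(0,b)$. In this linearization $b\cdot d$ solves the heat equation, and on the invariant subspace $b\cdot d=0$ we recover the linearization of \eqref{EL}. By Proposition \ref{prop:waves} and rotation invariance, all eigenvalues of $M_{1,b}(\xi)$ have positive real part. The same is true of $M_{\theta,b}(\xi)=(1-\theta)I+\theta M_{1,b}(\xi)$.

By compactness, these real parts are bounded below for $b$ in a thin shell $\Sigma$. The Cauchy integral for the exponential and homogeneity then give
\[
|\pa_\xi^\mu\pa_b^\nu e^{-tM_{\theta,b}(\xi)}|\le C_{\mu\nu}|\xi|^{-|\mu|}e^{-ct|\xi|^2}.
\]
The kernel bounds follow by integration by parts in $\xi$.
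\end{proof}

We freeze coefficients as follows. If $V_t-\Delta V=\CB(\pa_lF_l+g)$, then for every constant $b_0$,
\begin{equation}\label{freeze}
(\pa_t+M_{\theta,b_0})\Delta_jV=\Delta_j\CB\big(\pa_l(F_l-\theta A_l(b_0)V)+g\big).
\end{equation}
This is a linear ordinary differential equation in a space of bounded functions with spectrum in an annulus, so Duhamel's formula applies to it. We evaluate that formula at a point $(t,x)$, and then choose $b_0$ depending on the point.

Let $[F]\approx\sup_j2^{j/2}\|\Delta_jF\|_{L^\infty}$ be the $C^{1/2}$ seminorm of a bounded function on $\R^3$. We use the norms
\begin{align*}
\|U\|_{X_T}&=\|U\|_{E_T}+\sup_{0<t<T}t^{\frac34}[U(t)],\\
\|d\|_{Z_T}&=\sup_{0<t<T}\big(\|d(t)\|_{L^\infty}+t^{\frac12}\|\na d(t)\|_{L^\infty}\big),\\
\|g\|_{Y_T}&=\sup_{0<t<T}t\|g(t)\|_{L^\infty}+\sup_{x,\ 0<R^2<T}R^{-3}\int_0^{R^2}\!\!\int_{B_R(x)}|g| .
\end{align*}
Elements of $X_T$ and $Z_T$ are taken continuous. The space $Z_T$ is a Banach algebra, and
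\[
\|dU\|_{X_T}\le C\|d\|_{Z_T}\|U\|_{X_T},\qquad \|UV\|_{Y_T}\le C\|U\|_{E_T}\|V\|_{E_T}.
\]
Frequencies with $4^jt\le1$ contribute at most $C\|U\|_{E_T}$ to $t^{3/4}[U(t)]$. Hence a bound for $\|U\|_{E_T}$ and for $2^jt\|\Delta_jU(t)\|_{L^\infty}$, $4^jt\ge1$, gives a bound for $\|U\|_{X_T}$. All constants below are independent of $T$.

\begin{Lemma}\label{lem:KT}
We have $\|e^{t\Delta}U_0\|_{X_T}\le C\|U_0\|_{\BMO_T^{-1}}$ and
\[
\|\CS\CB g\|_{X_T}+\|\CS g\|_{Z_T}+\|\na\CS g\|_{E_T}\le C\|g\|_{Y_T}.
\]
\end{Lemma}

\begin{proof}
The estimate $\|\CS\BP\na\cdot g\|_{E_T}\le C\|g\|_{Y_T}$ is due to Koch and Tataru \cite{KT}, and $\|\CS g\|_{L^\infty}+\|\na\CS g\|_{E_T}\le C\|g\|_{Y_T}$ is proved in \cite{Wang}. For the H\"older seminorms we restart at time $t/2$ and use $[e^{t\Delta/2}F]\le Ct^{-1/4}\|F\|_{L^\infty}$. The remaining term satisfies
\[
\Big\|\int_{t/2}^te^{(t-s)\Delta}\Delta_j\CB g\ud s\Big\|_{L^\infty}\le C2^{-j}t^{-1}\|g\|_{Y_T}
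\]
by \eqref{kernel}.
\end{proof}

For $F=(F_1,F_2,F_3)$ we define
\[
\CR_{\theta,b}F(t)=\int_0^te^{-(t-s)M_{\theta,b}}\CB\pa_lF_l(s)\ud s,\qquad \CR_0F=\CS\CB\pa_lF_l ,
\]
as sums of their Littlewood-Paley pieces. Note that $\CR_0=\CR_{0,b}$.

\begin{Lemma}\label{lem:const}
Uniformly in $\theta\in[0,1]$,
\[
\Big\|\sup_{b\in\Sigma}|\CR_{\theta,b}F|\Big\|_{E_T}+\sup_{b\in\Sigma}\|\CR_{\theta,b}F\|_{X_T}\le C\|F\|_{X_T}.
\]
Moreover $\|\CS\pa_lF_l\|_{L^\infty}\le C\|F\|_{E_T}$.
\end{Lemma}

\begin{proof}
Let $\|F\|_{X_T}=1$. Since the kernels have mean zero, \eqref{kernel} gives
\begin{align*}
\|\Delta_j\CR_{\theta,b}F(t)\|_{L^\infty}&\le C2^{-\frac j2}\int_0^t4^je^{-c4^j(t-s)}s^{-\frac34}\ud s\\
&\le C2^{-\frac j2}\min(1,4^jt)\,t^{-\frac34}.
\end{align*}
This bounds the H\"older seminorm. Summing over $j$, we get $|\CR_{\theta,b}F|\le Ct^{-1/2}$.

Now let $B$ be a ball of radius $R$, $R^2<T$. On $(0,R^2)\times B$, the part of $F$ outside $2B$ contributes at most $C\int_0^tR^{-2}s^{-1/2}\ud s\le C/R$. For the part inside $2B$, we use that $\CR_{\theta,b}$ and its first two derivatives in $b$ are uniformly bounded on $L^2((0,R^2)\times\R^3)$. This follows from Lemma \ref{lem:kernel}, Plancherel's theorem and Young's inequality in time. The embedding $H^2(\Sigma)\subset L^\infty(\Sigma)$ in the variable $b$ then yields
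\[
\int_0^{R^2}\!\!\int_B\sup_{b\in\Sigma}|\CR_{\theta,b}(1_{2B}F)|^2\le C\int_0^{R^2}\!\!\int_{2B}|F|^2\le CR^3 .
\]
The last assertion follows from $\int_0^t(t-s)^{-1/2}s^{-1/2}\ud s=\pi$.
\end{proof}

The next proposition is the main linear estimate.

\begin{Proposition}\label{prop:linear}
There is $\ve_1>0$ with the following property. Let $b:(0,T)\times\R^3\to\Sigma$ be $C^1$ with $t^{1/2}|\na b|+t|\pa_tb|\le\ve_1$, and let $\CK U=\CR_0(A(b)U)$. Then $I-\CK$ is invertible on $X_T$, and the norm of the inverse is bounded independently of $b$ and $T$.
\end{Proposition}

\begin{proof}
The operator $\CK$ is bounded by Lemma \ref{lem:const}. By the method of continuity, it suffices to prove $\|U\|_{X_T}\le C\|H\|_{X_T}$ whenever $U\in X_T$, $\theta\in[0,1]$ and $U-\theta\CK U=H$. Let $V=U-H=\theta\CR_0(A(b)U)$. By \eqref{freeze}, for every constant $b_0\in\Sigma$,
\begin{equation}\label{rep}
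V=\theta\CR_{\theta,b_0}\big(A(b)H\big)+\theta\CR_{\theta,b_0}\big((A(b)-A(b_0))V\big).
\end{equation}
For $0<s<t$ we have
\begin{equation}\label{osc}
|b(t,x)-b(s,y)|\le\ve_1\Big(\frac{|x-y|}{\sqrt t}+\log\frac ts\Big)\le C\ve_1\frac{\sqrt{t-s}+|x-y|}{(ts)^{1/4}} .
\end{equation}
Evaluating \eqref{rep} at $(t,x)$ with $b_0=b(t,x)$, we obtain
\[
|V|\le\sup_{b_0\in\Sigma}|\CR_{\theta,b_0}(A(b)H)|+C\ve_1\CH|V|,
\]
where
\[
\CH g(t,x)=\int_0^t\!\!\int\frac{g(s,y)\ud y\ud s}{(ts)^{1/4}(\sqrt{t-s}+|x-y|)^4}.
\]

We claim that $\CH$ is bounded on $E_T$. Integrating the kernel in space gives, for $q=2$ and $q=\infty$,
\[
\|\CH g(t)\|_{L^q}\le C\int_0^1\sigma^{-\frac14}(1-\sigma)^{-\frac12}\|g(\sigma t)\|_{L^q}\ud\sigma .
\]
Since $\sigma^{-3/4}(1-\sigma)^{-1/2}$ is integrable, $\CH$ is bounded for the norm $\sup t^{1/2}\|g(t)\|_{L^\infty}$. By Minkowski's inequality it is also bounded on $L^2((0,R^2)\times\R^3)$. If $B$ has radius $R$, the part of $g$ outside $2B$ contributes on $B$ at most
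\[
C\|g\|_{E_T}\int_0^t(ts)^{-\frac14}R^{-1}s^{-\frac12}\ud s\le CR^{-1}\|g\|_{E_T}.
\]
This proves the claim. Hence $\|V\|_{E_T}\le C\|H\|_{X_T}$ if $\ve_1$ is small.

Finally we apply $\Delta_j$ to \eqref{rep}, and then take $b_0=b(t,x)$. The first term is controlled by Lemma \ref{lem:const}. By \eqref{kernel} and \eqref{osc}, the second is at most
\[
C\|V\|_{E_T}\int_0^t4^je^{-c4^j(t-s)}\big(\sqrt{t-s}+2^{-j}\big)t^{-\frac14}s^{-\frac34}\ud s\le C2^{-j}t^{-1}\|V\|_{E_T}.
\]
So $\|V\|_{X_T}\le C\|H\|_{X_T}$.
\end{proof}

\section{Local well-posedness and blow-up criteria}

We prove Theorem \ref{thm:local} in six steps.

\medskip
{\bf Step 1.} Existence for the extended system

Let $b=e^{t\Delta}n_0$. Then $t^{1/2}|\na b|\le\ve_0$, and $|\pa_tb|=|\na\cdot e^{t\Delta/2}\na b(t/2)|\le C\ve_0/t$. Since $|n_0|=1$, Lemma \ref{lem:KT} gives
\begin{equation}\label{near}
0\le1-|b|^2=2\CS(|\na b|^2)\le C\|\na n_0\|_{\BMO^{-1}_T}^2 .
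\end{equation}
So Proposition \ref{prop:linear} applies if $\ve_0$ is small. We look for $n=b+d$. For complex valued $H,U\in X_T$ and small $d\in Z_T$, set
\[
F=(A(b+d)-A(b))U,\qquad g=Q(b+d)(U,U),
\]
and define $\Phi(U,d)=(\Phi_1,\Phi_2)$ by
\[
\Phi_1=(I-\CK)^{-1}(H+\CR_0F+\CS\CB g),\qquad \Phi_2=\CS\big(\pa_l(A_l(b)\Phi_1+F_l)+g\big)^{(2)}.
\]
The maps $(U,d)\mapsto F\in X_T$ and $(U,d)\mapsto g\in Y_T$ are holomorphic and bounded on a fixed ball of $X_T\times Z_T$, and they vanish to second order at the origin. We use Lemmas \ref{lem:KT} and \ref{lem:const}, noting that $\na\CS$ of the second component is part of $\CS\CB$. On the ball of small radius $\delta_1$ they give
\[
\|\Phi(U,d)\|\le C\|H\|_{X_T}+C\|(U,d)\|^2,\qquad \operatorname{Lip}\Phi\le C\delta_1 .
\]
Fix $\delta_1$ so that $C\delta_1\le\frac12$. There is $c_1>0$ such that, for $\|H\|_{X_T}<c_1$, the map $\Phi$ has a unique fixed point in this ball. Its norm is at most $C\|H\|_{X_T}$, and it is a holomorphic function of $H$.

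Take $H=e^{t\Delta}U_0$. The fixed point equation is then exactly \eqref{mild}. It shows that the first component $v$ of $U$ is divergence free and that the second one is $\na n$. Thus we have a real solution of \eqref{ext}, and the first bound in \eqref{bounds}. The map $\Phi$ depends in a Lipschitz way on $(H,b)\in X_T\times Z_T$. Also,
\[
\|e^{t\Delta}\psi\|_{Z_T}+\|\na\psi\|_{\BMO_T^{-1}}\le C\|\psi\|_{L^\infty}.
\]
This gives the Lipschitz dependence on the data.

\medskip
{\bf Step 2.} Regularity

We use a version of the parameter trick of \cite{An}. Fix $t_0<T$ and restrict the solution to $(0,T')$, where $T'=\min(2t_0,T)$. The system \eqref{ext} is Galilean invariant. So for $\zeta\in\R^3$,
\[
v^\zeta(t,x)=v(t,x+t\zeta)-\zeta,\qquad n^\zeta(t,x)=n(t,x+t\zeta)
\]
is a solution with data $(v_0-\zeta,n_0)$. We have
\[
\|U^\zeta\|_{X_{T'}}+\|n^\zeta-b\|_{Z_{T'}}\le C\big(\ve_0+|\zeta|\sqrt{T'}\big)\qquad\text{if }|\zeta|\sqrt{T'}\le1 .
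\]
For $|\zeta|<c/\sqrt{T'}$, the pair $(U^\zeta,n^\zeta-b)$ is therefore the fixed point of Step 1 with $H=e^{t\Delta}U_0-(\zeta,0)$. This fixed point extends holomorphically to $\zeta\in\mathbb C^3$, $|\zeta|<c/\sqrt{T'}$, with norm at most $\delta_1$. Hence $U(t_0)$ extends holomorphically to $|\operatorname{Im}x|<c\sqrt{t_0/2}$, where it is bounded by $Ct_0^{-1/2}$. Cauchy's estimates give the second bound in \eqref{bounds}. Smoothness in time follows from the equations.

\medskip
{\bf Step 3.} The constraint $|n|=1$

We first show that $d(t)\to0$ in $L^1_{\rm loc}$ as $t\to0$. We have $d_t=\pa_lG_l+G_0$ with $G_l\in E_T$ and $G_0\in Y_T$, and $d(t)\to0$ in distributions. Let $d_r$ be the mollification of $d$ at scale $r=\lambda\sqrt t$. Then $|d(t)-d_r(t)|\le C\lambda$. For a fixed ball $B$ and small $t$,
\[
\|d_r(t)\|_{L^1(B)}\le C_B\lambda^{-1}\sum_l\|G_l\|_{L^2((0,t)\times2B)}+\|G_0\|_{L^1((0,t)\times2B)} .
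\]
We let $t\to0$ and then $\lambda\to0$.

Consequently, the bounded function $w=|n|^2-1$ tends to zero in $L^1_{\rm loc}$ as $t\to0$. By \eqref{ext} it solves $w_t+v\cdot\na w=\Delta w$, so $w=-\CS(v\cdot\na w)$. Lemma \ref{lem:KT} gives
\[
\|\na w\|_{E_T}\le C\|v\|_{E_T}\|\na w\|_{E_T}\le C\ve_0\|\na w\|_{E_T}<\infty .
\]
Thus $\na w=0$, and then $w=0$.

\medskip
{\bf Step 4.} Uniqueness

Let $(v,n)$ be any solution with the given data and with $\delta:=\|U\|_{E_{T'}}\le1$, where $T'\le T$. Fix $t<T'$. On $[t/2,t]$ we have $n_t=\pa_lG_l+G_0$ with $|G_l|\le Ct^{-1/2}$ and $|G_0|\le Ct^{-1}$. Mollifying at scale $\sqrt{t-s}$, we find
\[
|n(t,x)-n(s,y)|\le Ct^{-\frac12}\big(\sqrt{t-s}+|x-y|\big),\qquad t/2\le s\le t .
\]
Apply \eqref{freeze} to \eqref{Ueq} on $[t/2,t]$, with $\theta=1$ and $b_0=n(t,x)$. By \eqref{kernel},
\[
|\Delta_jU(t,x)|\le C\delta\big(t^{-\frac12}e^{-c4^jt}+2^{-j}t^{-1}\big).
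\]
Hence $\|U\|_{X_{T'}}\le C\delta$. By \eqref{mild} and Lemmas \ref{lem:KT} and \ref{lem:const}, also $\|n-b\|_{Z_{T'}}\le C\delta$. We choose $\delta_0$ with $C\delta_0\le\delta_1$, and then decrease $\ve_0$ so that $C\ve_0\le\delta_0$. If $\delta\le\delta_0$, then $(U,n-b)$ is the fixed point of Step 1 on $(0,T')$.

After any positive time, $U$ is bounded, so its $E$-norm on a short interval starting at that time is small. The same argument therefore propagates the equality of two solutions to their common interval of existence.

\medskip
{\bf Step 5.} The criterion \eqref{crit1}

By \eqref{emb} with $q=\infty$, we can restart at any time $t$ and continue the solution for a time $c\|U(t)\|_{L^\infty}^{-2}$. So there is a maximal solution, and all derivatives of $U$ are bounded on compact subintervals of $(0,T^*)$. If $T^*<\infty$, then $\|U(t)\|_{L^\infty}\to\infty$ as $t\to T^*$. If \eqref{crit1} failed at some $t$, then \eqref{bounds} and uniqueness would give $\|U(s)\|_{L^\infty}\le C(s-t)^{-1/2}$ on $(t,T^*)$, a contradiction.

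\medskip
{\bf Step 6.} The criterion \eqref{crit2}

Let $\Lambda=\|\na v\|_{L^\infty}+\|\na n\|_{L^\infty}^2$. We claim that there is $\delta>0$ such that, for $I=[t_1,t_2]\subset(0,T^*)$,
\begin{equation}\label{claim}
\int_I\Lambda\le\delta^2\quad\Longrightarrow\quad\CM:=\sup_I[U]\le C[U(t_1)] .
\end{equation}

Fix $t\in(t_1,t_2]$, $x\in\R^3$ and $r=2^{-j}$. Let $X(s)$ be the trajectory of $v$ with $X(t)=x$. We replace $(v,n)(s,y)$ by
\[
\big(v(s,y+X(s))-X'(s),\ n(s,y+X(s))\big).
\]
This changes neither $\Lambda$ nor $[U]$. The equations are unchanged, except for a term $X''(s)$ which is annihilated by $\Delta_j$. Now $v(s,0)=0$, and we have to estimate $\Delta_jU(t,0)$. Put $\bar U(s)=U(s,0)$ and $V=U-\bar U$. Then
\[
|\bar U|\le\Lambda^{\frac12},\qquad |V|\le\CM|y|^{\frac12},\qquad |V|\le C(\Lambda|y|+\Lambda^{\frac12}).
\]
For a constant $b_0\in\BS$, \eqref{freeze} becomes
\[
(\pa_s+M_{1,b_0})\Delta_jU=\Delta_j\CB\big(\pa_l((A_l(n)-A_l(b_0))V)+g\big),
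\]
where $g=Q(n)(U,U)+\pa_l[A_l(n)]\bar U$. In Duhamel's formula on $[t_1,t]$, the initial term is at most $Cr^{1/2}[U(t_1)]$.

Since $|n|=1$, interpolation gives $\|\na n\|_{L^\infty}^{3/2}\le C[\na n]$. Also $|n(s,y)-n(s,0)|\le C(\|\na n\|_{L^\infty}|y|)^{1/2}$. Therefore
\begin{align*}
|g(s,y)-g(s,0)|&\le C|V|(|V|+|\bar U|)+C|\bar U|^2|n(s,y)-n(s,0)|\\
&\le C\CM|y|^{\frac12}(\Lambda|y|+\Lambda^{\frac12}).
\end{align*}
The kernels have mean zero. By \eqref{kernel} and the Cauchy-Schwarz inequality, $g$ contributes at most
\[
C\CM r^{\frac12}\int_{t_1}^te^{-c(t-s)/r^2}\big(\Lambda+r^{-1}\Lambda^{\frac12}\big)\ud s\le C\delta\CM r^{\frac12}.
\]
The remaining term contributes at most
\begin{equation}\label{comm}
C\CM r^{\frac12}\int_{t_1}^tr^{-2}e^{-c(t-s)/r^2}\sup_y\frac{|n(s,y)-b_0|}{1+|y|/r}\ud s .
\end{equation}

To choose $b_0$, let $J=[t_1,t]\cap[t-r^2,t]$, take $s_0\in J$ with $\Lambda(s_0)\le\delta^2/|J|$, and set $b_0=n(s_0,0)$. Let $n_r(s)$ be the mollification of $n(s)$ at scale $r$, evaluated at $0$. The director equation has the form
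\[
n_s=-\na\cdot(v\otimes n)+\na\cdot O(|\na n|)+O(|\na v|+|\na n|^2),
\]
and $|v|\le\Lambda r$ on $B_r$. Hence $|n_r'|\le C(\Lambda+r^{-1}\Lambda^{1/2})$. Comparing $n(s,y)$ with $n_r(s)$, $n_r(s_0)$ and $b_0$ in turn, we obtain
\[
\frac{|n(s,y)-b_0|}{1+|y|/r}\le Cr\Lambda(s)^{\frac12}+C\delta\Big(1+\frac{\sqrt{t-s}}r\Big)+\frac{C\delta r}{|J|^{1/2}} .
\]
Since $\int_{t_1}^tr^{-2}e^{-c(t-s)/r^2}\ud s\le C|J|r^{-2}$ and $|J|\le r^2$, the expression \eqref{comm} is at most $C\delta\CM r^{1/2}$. Altogether $\CM\le C[U(t_1)]+C\delta\CM$, which proves \eqref{claim}. Subdividing the time interval, we deduce
\begin{equation}\label{growth}
[U(t)]\le C[U(t_0)]\exp\Big(C\int_{t_0}^t\Lambda\Big),\qquad0<t_0<t<T^*.
\end{equation}

We conclude as in \cite{BKM}. Suppose that $T^*<\infty$ and that the integral in \eqref{crit2} is finite on $(t_0,T^*)$. Below, $C_1$ may depend on the solution but not on $t$. We have $\|U\|_{L^\infty}\in L^1(t_0,T^*)$. The low frequency part $U_{\rm low}=U-\sum_{j>0}\Delta_jU$ satisfies
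\[
\|U\|_{L^\infty}\le\|U_{\rm low}\|_{L^\infty}+C[U],\qquad \|\pa_tU_{\rm low}\|_{L^\infty}\le C(1+\|U\|_{L^\infty})\|U\|_{L^\infty}.
\]
By Gronwall's inequality, $\|U(t)\|_{L^\infty}\le C_1(1+\sup_{[t_0,t]}[U])$. Let $L(t)=e+\sup_{[t_0/2,t]}\|U\|_{L^\infty}$. Then \eqref{growth} gives
\[
\log L(t)\le C_1+C\int_{t_0}^t\Lambda .
\]
We apply \eqref{bounds} from the initial time $t-cL(t)^{-2}$, with $c\le t_0/2$ small, and get $\|\na^2v(t)\|_{L^\infty}\le C_1L(t)^3$. Hence
\begin{align*}
\|\na v\|_{L^\infty}&\le C\big(1+\|v\|_{B^1_{\infty,\infty}}\big)\log\big(e+\|\na^2v\|_{L^\infty}\big)\\
&\le C_1\big(1+\|v\|_{B^1_{\infty,\infty}}\big)\log L .
\end{align*}
By Gronwall's inequality, $L$ is bounded on $(t_0,T^*)$. This contradicts Step 5, and Theorem \ref{thm:local} is proved.

\section{Global well-posedness for small initial data}

We prove Theorem \ref{thm:global}. If \eqref{P} holds, we apply Theorem \ref{thm:local} with $T=\infty$.

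Conversely, assume the global existence statement. Let $(u,\phi)e^{i\xi\cdot x-\lambda t}$ be a nonzero solution of the linearized system, with $|\xi|=1$, $u\cdot\xi=0$ and $\phi\cdot e_3=0$. Put $\hat U=(u,i\xi\otimes\phi)$. For small $\delta>0$, take
\[
v_0=\delta\operatorname{Re}(ue^{i\xi\cdot x}),\qquad n_0=\frac{e_3+\delta\operatorname{Re}(\phi e^{i\xi\cdot x})}{|e_3+\delta\operatorname{Re}(\phi e^{i\xi\cdot x})|}.
\]
Then $U_0=\delta\operatorname{Re}(\hat Ue^{i\xi\cdot x})+O(\delta^2)$ in $L^\infty$, and there is a global solution with $\|U\|_{E_\infty}\le C\delta$. The formula \eqref{mild} and the $L^\infty$ bounds for $\CS$ in Section 3 do not use \eqref{P}. They give $\|n-e_3\|_{L^\infty}\le C\delta$.

Let $\chi$ be a multiplier with a smooth radial symbol, supported in an annulus and equal to $1$ on the unit sphere. As in \eqref{freeze},
\[
(\pa_t+M_{1,e_3})\chi U=\chi\CB\big(\pa_l((A_l(n)-A_l(e_3))U)+Q(n)(U,U)\big).
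\]
For bounded $t$, the kernels of $e^{-tM_{1,e_3}}\chi$ and $e^{-tM_{1,e_3}}\chi\CB$ form a bounded set in the Schwartz class. Both $(A(n)-A(e_3))U$ and $Q(n)(U,U)$ are $O(\delta^2)$ in $L^1((0,t)\times B_1(x))$, uniformly in $x$. So for fixed $t$,
\[
\chi U(t)=\delta\operatorname{Re}(\hat Ue^{i\xi\cdot x-\lambda t})+O(\delta^2)\quad\text{in }L^\infty .
\]
The left side is bounded by $C\delta t^{-1/2}$. Letting $\delta\to0$, we get $|\hat U|e^{-t\operatorname{Re}\lambda}\le Ct^{-1/2}$ for all $t>0$. Thus $\operatorname{Re}\lambda>0$, and \eqref{P} follows from Proposition \ref{prop:waves}.

\section{Finite time blow-up}

In this section $\tau=h-(h\cdot n)n$, so that $|\tau|=|n\times h|$. Theorem \ref{thm:blowup} rests on the following static inequality.

\begin{Proposition}\label{prop:static}
Let $n:\R^3\to\BS$ be smooth with $\na n\in H^2$. If $n$ is equivariant, or if $k_1=k_2=k_3$, then
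\[
\|n\|_{\BMO}^2\le C\|\na n\|_{L^2}\|\tau\|_{L^2}.
\]
\end{Proposition}

We need three lemmas, in which $n:\R^3\to\BS$ is smooth. The tensor $S_{ij}=W\delta_{ij}+\sigma^E_{ij}$ satisfies $\operatorname{tr}S=W$, $|S|\le CW$ and $\pa_iS_{ij}=-\tau\cdot\pa_jn$. For a ball $B=B_r(x_0)$ with outer normal $\nu$, this gives the Pohozaev identity
\begin{equation}\label{poho}
\int_BW=r\int_{\pa B}\nu\cdot S\nu+\int_B\tau\cdot\big((x-x_0)\cdot\na n\big).
\end{equation}
The first lemma combines \eqref{poho} with the growing balls of Jerrard \cite{Je} and Sandier \cite{Sa}.

\begin{Lemma}\label{lem:content}
There is $\kappa\in(0,1]$ such that, if a measurable set $G\subset\bar B_{1/4}$ is covered by finitely many balls whose radii sum to at most $\delta\le\frac18$, then
\[
\int_G|\na n|^2\le C\delta^\kappa\int_{B_1}\big(|\na n|^2+|\tau|^2\big).
\]
\end{Lemma}

\begin{proof}
By \eqref{poho} and Young's inequality, for some $\kappa\in(0,1]$ and every ball $B$ of radius $r$,
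\[
\kappa\int_BW\le r\int_{\pa B}W+Cr^2\int_B|\tau|^2 .
\]
We may assume that the covering balls are closed, that they meet $G$, and that their radii sum to $\delta$. Whenever two balls intersect, we replace them by one ball that contains both and whose radius is the sum of their radii. This makes the family disjoint. We then let all radii grow by $r_i'(s)=r_i(s)$, merging in the same way at each contact. We stop at the value $s_*$ where the sum of the radii, $\delta e^s$, equals $\frac18$. All balls stay inside $B_1$.

Let $\mu(s)$ be the integral of $W$ over the union of the balls. At the finitely many mergers $\mu$ does not decrease, and between them
\[
\mu'=\sum_ir_i\int_{\pa B_i}W\ge\kappa\mu-C\delta^2e^{2s}\int_{B_1}|\tau|^2 .
\]
Integrating $(e^{-\kappa s}\mu)'$ over $(0,s_*)$, we get $\mu(0)\le(8\delta)^\kappa\int_{B_1}W+C\delta^\kappa\int_{B_1}|\tau|^2$.
\end{proof}

Let $\rho=\rho(x)$ be the distance from $x$ to the $x_3$-axis, $x^*=(0,0,x_3)$ and $n_\perp=(n_1,n_2,0)$. If $n$ is equivariant, its angular derivative is $e_3\times n$. Hence
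\begin{equation}\label{hardy}
|n_\perp|\le\rho|\na n| .
\end{equation}

\begin{Lemma}\label{lem:point}
If $n$ is equivariant and $\rho=\rho(x)>0$, then
\[
|n_\perp(x)|^2\le C\int_{B_{2\rho}(x^*)}\big(\rho^{-1}|\na n|^2+\rho|\tau|^2\big).
\]
\end{Lemma}

\begin{proof}
By scaling, let $\rho=1$ and $x^*=0$. We may assume that $E=\int_{B_2}|\na n|^2$ is small, since $|n_\perp|\le1$. Let $\zeta$ be an axisymmetric cutoff function, equal to $1$ within distance $\frac14$ of the circle through $x$ and supported within distance $\frac12$ of it. We integrate $\int\zeta^2\pa_iW_{P_i}\cdot\Delta n$ by parts twice and use $W(n,P)\ge\frac{k_0}2|P|^2$. This gives
\[
k_0\int\zeta^2|\na^2n|^2\le\int\zeta^2h\cdot\Delta n+C\int\big(\zeta^2|\na n|^2+\zeta|\na\zeta||\na n|\big)|\na^2n| .
\]
Since $h\cdot\Delta n=\tau\cdot\Delta n-(h\cdot n)|\na n|^2$ and $|h|\le C(|\na^2n|+|\na n|^2)$, we get
\[
\int\zeta^2|\na^2n|^2\le C\int\zeta^2\big(|\tau|^2+|\na n|^4\big)+CE .
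\]
The function $g=\zeta|\na n|^2$ is axisymmetric and supported away from the axis. The two dimensional inequality $\|g\|_{L^2}\le C\|\na g\|_{L^1}$ therefore yields
\[
\int\zeta^2|\na n|^4\le CE\int\zeta^2|\na^2n|^2+CE^2 .
\]
So $\int\zeta^2|\na^2n|^2\le CE+C\int_{B_2}|\tau|^2$. We conclude by \eqref{hardy} and the embedding $H^2(B_{1/4}(x))\subset L^\infty$.
\end{proof}

The third lemma follows the blow-up scheme of \cite{HKL}. There the compactness comes from minimality, and here it comes from the two preceding lemmas.

\begin{Lemma}\label{lem:decay}
There exist $\theta\in(0,\frac18)$ and $\ve>0$ such that, if $n$ is equivariant, $E:=\int_{B_1}|\na n|^2\le\ve$ and $\int_{B_1}|\tau|^2\le\ve E$, then $\int_{B_\theta}|\na n|^2\le\frac\theta2E$.
\end{Lemma}

\begin{proof}
Fix $\theta\in(0,\frac18)$. Consider a sequence of equivariant maps with $0<E\to0$ and $\int_{B_1}|\tau|^2=o(E)$, whose index we omit. It suffices to prove
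\begin{equation}\label{goal}
\limsup E^{-1}\int_{B_\theta}|\na n|^2\le C\theta^3,
\end{equation}
with $C$ independent of $\theta$.

Fix $\lambda>0$ and let $G=\{x\in\bar B_{1/4}:|n_\perp(x)|\ge\lambda\}$. Far out in the sequence, Lemma \ref{lem:point} shows that $\int_{B_{2\rho}(x^*)}|\na n|^2\ge c\lambda^2\rho$ for each $x\in G$. These balls lie in $B_1$ and cover the compact set $G$. By Vitali's lemma, $G$ is covered by finitely many balls whose radii sum to at most $C\lambda^{-2}E$. Lemma \ref{lem:content} gives $\int_G|\na n|^2=o(E)$. Since $\lambda$ is arbitrary,
\begin{equation}\label{small}
\int_{B_{1/4}}|n_\perp||\na n|^2=o(E).
\end{equation}

From $n_3\na n_3=-n_\perp\cdot\na n_\perp$ and $n_3^2+|n_\perp|^2=1$ we get $|\na n_3|\le2|n_\perp||\na n|$. Since $W$ is even in $n$, it follows that
\[
|W_P(n,\na n)-W_P(e_3,\na n_\perp)|\le C|n_\perp||\na n| .
\]
Let $\varphi\in C_c^\infty(B_1)$ take values in $\R^2\times\{0\}$. The field $\psi=\varphi-(\varphi\cdot n_\perp)n$ is orthogonal to $n$, so $\int W_P:\na\psi+W_n\cdot\psi=-\int\tau\cdot\psi$. Hence
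\begin{equation}\label{test}
\Big|\int W_P(e_3,\na n_\perp):\na\varphi\Big|\le C\int|n_\perp||\na n||\na\varphi|+\big(|\na n|^2+|\tau|\big)|\varphi| .
\end{equation}
By \eqref{hardy}, $n_\perp/\sqrt E$ is bounded in $H^1(B_1)$. Along a subsequence it converges to some $w$, weakly in $H^1$ and strongly in $L^2$. The right side of \eqref{test} is $o(\sqrt E)$. So $w$ solves a strongly elliptic system with constant coefficients, and $|\na w|\le C$ on $B_{1/2}$. As $w$ is equivariant with $w_3=0$, we have $w(0)=0$. Therefore $|w|\le C|x|$ on $B_{1/2}$.

Now take $\varphi=\zeta^2n_\perp$ in \eqref{test}, where $\zeta$ is a cutoff function between $B_\theta$ and $B_{2\theta}$. We use \eqref{small}, the bound $|\na n_3|^2\le2|n_\perp||\na n|^2$ and Young's inequality, and obtain
\[
\int_{B_\theta}|\na n|^2\le C\theta^{-2}\int_{B_{2\theta}}|n_\perp|^2+o(E).
\]
Dividing by $E$ and passing to the limit, we get \eqref{goal}.
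\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:static}]
Let $\Psi(x,r)=r^{-1}\int_{B_r(x)}|\na n|^2$. By Poincar\'e's inequality, $\|n\|_{\BMO}^2\le C\sup\Psi$.

If $k_1=k_2=k_3$, then $\nu\cdot S\nu\le W$, and \eqref{poho} gives the usual monotonicity inequality
\[
\pa_r\Psi(x_0,r)\ge-Cr^{-2}\int_{B_r(x_0)}|x-x_0||\tau||\na n| .
\]
Integrating over $(r,\infty)$, we get $\Psi\le C\int|\tau||\na n|$, as required.

Now let $n$ be equivariant and not constant. Take any $\eta>\|\tau\|_{L^2}$, and put $\omega=\eta\|\na n\|_{L^2}$ and $r_0=\|\na n\|_{L^2}/\eta$. It suffices to prove $\|n\|_{\BMO}^2\le C\omega$. Since $|n|=1$, we may assume that $L:=\omega/(\theta\ve)\le\ve$, with $\theta$ and $\ve\le1$ from Lemma \ref{lem:decay}.

Let $z$ be on the axis. For $r\ge r_0$ we have $\Psi(z,r)\le\omega\le L$. For $r\le r_0$ we have $r\|\tau\|_{L^2}^2\le\omega$. Suppose that $r\le r_0$ and $\Psi(z,r)\le L$. If $\omega\le\ve\Psi(z,r)$, the rescaled Lemma \ref{lem:decay} gives $\Psi(z,\theta r)\le L/2$. Otherwise $\Psi(z,\theta r)\le\theta^{-1}\Psi(z,r)\le L$. By induction, $\Psi(z,r)\le L/\theta$ for all $r>0$.

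Finally let $x$ be arbitrary. If $r\ge\rho/2$, then $B_r(x)\subset B_{3r}(x^*)$. If $r<\rho/2$, then $B_{2\rho}(x^*)$ contains at least $c\rho/r$ disjoint rotated copies of $B_r(x)$, all with the same energy. In both cases $\Psi(x,r)\le C\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
We use two results of \cite[Theorem 1.1 and Proposition 2.1]{WW}, proved in \cite{WZZ} for equal constants. Under \eqref{D}, data $U_0\in H^4$ generate a solution with $U\in C([0,T];H^4)$, which continues as long as $\int(\|\na\times v\|_{L^\infty}+\|\na n\|_{L^\infty}^2)\ud t$ is finite. This solution satisfies the energy law, which under \eqref{D} gives
\[
\CE'(t)\le-c\big(\|\na v\|_{L^2}^2+\|\tau\|_{L^2}^2\big).
\]
It coincides with the solution of Theorem \ref{thm:local} by uniqueness, and by Step 5 of Section 4 it exists on all of $[0,T^*)$. Uniqueness also shows that equivariance is preserved. By Proposition \ref{prop:static} and $\|v\|_{\BMO^{-1}}^2\le C\|v\|_{L^3}^2\le C\|v\|_{L^2}\|\na v\|_{L^2}$,
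\begin{equation}\label{ode}
\|U(t)\|_{\BMO^{-1}_\infty}^4\le C\CE\big(\|\na v\|_{L^2}^2+\|\tau\|_{L^2}^2\big)\le-C(\CE^2)' .
\end{equation}
If $T^*<\infty$, the left side is at least $\ve_0^4$ on $(0,T^*)$, by \eqref{crit1}. Integrating, we get $T^*\le C\CE(0)^2$.

Suppose that $n_0$ is not homotopic to a constant. Since $n_t\in C([0,T];H^2)$ for $T<T^*$, the map $n(t):\mathbb S^3\to\BS$ is homotopic to $n_0$. If $\|\na n(t)\|_{\BMO_\infty^{-1}}$ were smaller than a certain absolute constant, then $|e^{s\Delta}n(t)|\ge\frac12$ for all $s>0$, by \eqref{near}. The maps $e^{s\Delta}n(t)/|e^{s\Delta}n(t)|$, $0\le s\le\infty$, would then deform $n(t)$ to its value at infinity. So the left side of \eqref{ode} is again bounded below on $(0,T^*)$, and $T^*\le C\CE(0)^2$.

For the last assertion, define $\bar n:\R^3\to\BS$ by
\[
\frac{\bar n_1+i\bar n_2}{1+\bar n_3}=\frac{2(x_1+ix_2)}{2x_3+i(|x|^2-1)} .
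\]
This is the Hopf map in stereographic coordinates. It is smooth, equivariant and not homotopic to a constant, and $\na\bar n\in H^m$ for all $m$. The data $v_0=0$, $n_0(x)=\bar n(x/\delta)$ have energy $O(\delta)$, and the corresponding solution blows up by time $C\delta^2$.
\end{proof}

\end{document}
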